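\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Question}{Question}

\title{Tight bounds for circular flows in signed graphs\\ of given edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular $r$-flow in a mono-directed signed graph $(G,\sigma)$ is a real flow whose values, read on a circle of circumference $r$, are at distance at least $1$ from $0$ on positive edges and at distance at least $1$ from $\frac r2$ on negative edges. The least such $r$ is the circular flow index $\Phi_c(G,\sigma)$. This notion, introduced by Li, Naserasr, Wang and Zhu, is dual to circular coloring of signed graphs.

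Building on work of Jafari, Naserasr recently proved that $\Phi_c(G,\sigma)<\frac{2k}{k-2}$ whenever each cut with an odd number of positive edges has at least $k$ edges. We show that this bound is tight for every $k\geq4$. For $k\notin\{5,9,13\}$ our examples are $k$-edge-connected, so they determine the best possible bound for $k$-edge-connected signed graphs.

We also construct a $5$-edge-connected signed planar graph of circular flow index at least $\frac{34}{11}$. This disproves the signed version of Tutte's $3$-flow conjecture proposed by Li, Naserasr, Wang and Zhu. Its dual is a signed planar graph of girth $5$ with no circular $3$-coloring.
\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and may have parallel edges. A \emph{signed graph} $(G,\sigma)$ is a graph in which each edge is declared positive or negative. We call an edge-cut \emph{odd} if it contains an odd number of positive edges. When all edges are positive, this is the usual notion of an odd cut.

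Circular flows in graphs were introduced in \cite{GTZ98}. The following extension to signed graphs is from \cite{LNWZ24}. It differs from the theory of bidirected flows.

\begin{definition}
Let $r\geq2$. A \emph{circular $r$-flow} in $(G,\sigma)$ consists of an orientation of $G$ and a function $f:E(G)\to\mathbb R$, conserved at every vertex, such that $|f(e)|\in[1,r-1]$ if $e$ is positive and $|f(e)|\in[0,\frac r2-1]\cup[\frac r2+1,r)$ if $e$ is negative. The \emph{circular flow index} $\Phi_c(G,\sigma)$ is the infimum of those $r$ for which such a flow exists.
\end{definition}

By scaling, a circular $r$-flow gives a circular $r'$-flow for each $r'\geq r$. For plane graphs the notion is dual to the circular chromatic number $\chi_c$ of signed graphs defined in \cite{NWZ21}.

\begin{theorem}[\cite{LNWZ24}]\label{thm:duality}
Let $(G,\sigma)$ be a signed plane graph and let $(G^*,\sigma^*)$ be its dual, where dual edges have equal signs. Then $\Phi_c(G,\sigma)=\chi_c(G^*,\sigma^*)$.
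\end{theorem}

The main subject of \cite{LNWZ24} is the signed form of the question behind the flow conjectures of Tutte and Jaeger.

\begin{problem}\label{prob:main}
What is the supremum of the circular flow index over all $k$-edge-connected signed graphs?
\end{problem}

It is shown in \cite{LNWZ24} that edge-connectivity $3\ell-1$ guarantees a circular $\frac{2\ell}{\ell-1}$-flow. Kochol \cite{K01} proved that Tutte's $3$-flow conjecture is equivalent to its restriction to $5$-edge-connected graphs, and this led to the following strengthening of it.

\begin{conjecture}[{\cite[Section 7]{LNWZ24}}]\label{conj:3flow}
Every $5$-edge-connected signed graph admits a circular $3$-flow.
\end{conjecture}

The planar case would be a signed version of Gr\"otzsch's theorem, stating that signed planar graphs of girth at least $5$ are circular $3$-colorable. For girth at least $6$ this conclusion is proved in \cite{BHNSW}.

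The upper bounds have recently been much improved. Using a lemma of Alon, Buci\'c and Davies, Jafari \cite{J26} bounded the circular flow index of a graph in terms of fractional packings of spanning trees. Naserasr extended the bound to signed graphs. His sign convention is the reverse of ours, so his negative cuts are our odd cuts.

\begin{theorem}[{\cite[Theorem 1]{N26}}]\label{thm:upper}
Let $k\geq3$. If every odd cut of $(G,\sigma)$ has at least $k$ edges, then $\Phi_c(G,\sigma)<\frac{2k}{k-2}$.
\end{theorem}

For $k=4$ this bound cannot be lowered. Kardo\v s, Narboni, Naserasr and Wang \cite{KNNW} showed that the largest circular chromatic number of a signed bipartite planar simple graph on $n$ vertices is $4-4/\lfloor\frac{n+2}{2}\rfloor$, with extremal examples refining a construction of \cite{NWZ21}. Taking duals, and replacing edges by suitably signed parallel edges, gives tightness whenever $4$ divides $k$. We know of no earlier proof of tightness for any other $k$. The counterexamples to Jaeger's conjecture of Han, Li, Wu and Zhang \cite{HLWZ18} include, for $k\equiv1\pmod4$ and $k\geq21$, graphs of edge-connectivity $k$ and index greater than $2+\frac4{k-1}$. The bound of Theorem~\ref{thm:upper} is $2+\frac4{k-2}$.

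We prove the following two theorems.

\begin{theorem}\label{thm:main}
For all integers $k\geq4$ and $j\geq1$ there is a signed graph $(G_j,\sigma_j)$ in which every odd cut has at least $k$ edges and
\[
\Phi_c(G_j,\sigma_j)\geq2+\frac{4}{k-2+k/j}.
\]
If $k\notin\{5,9,13\}$, then $G_j$ is $k$-regular and $k$-edge-connected.
\end{theorem}

\begin{theorem}\label{thm:planar}
There is a $5$-regular $5$-edge-connected signed planar graph on $56$ vertices whose circular flow index is at least $\frac{34}{11}$. Hence there is a signed planar graph of girth $5$ whose circular chromatic number is at least $\frac{34}{11}$.
\end{theorem}

Thus Theorem~\ref{thm:upper} is tight for every $k\geq4$, the answer to Problem~\ref{prob:main} is $\frac{2k}{k-2}$ for every $k\geq4$ except possibly $5$, $9$ and $13$, and Conjecture~\ref{conj:3flow} is false even for planar graphs. Our examples use both signs, and they do not bear on Tutte's conjecture itself.

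The starting point is the mechanism that makes the strict bound of \cite{KNNW} tight. The extremal graphs there are grown by repeating one local step, which attaches a new pair of twins to the previous pair. On a circle of circumference $4-\epsilon$, each step decreases the largest possible distance between the twins by an amount depending only on $\epsilon$, so that eventually no coloring is left. We look for a step with the same effect on flows. The dual of the original step divides the edges at a vertex into four equal parts. We replace it by a five-vertex block in which three crossing cuts have size exactly $k$, and we place one copy of the previous stage on each of these cuts.

Section~\ref{sec:operations} gives the operations from which our graphs are assembled. Theorem~\ref{thm:main} is proved in Section~\ref{sec:general} and Theorem~\ref{thm:planar} in Section~\ref{sec:planar}. The last section lists the cases that remain open.

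\section{Connectivity-preserving operations}\label{sec:operations}

Fix an integer $k\geq4$. We consider graphs with a specified set of vertices, called \emph{terminals}, and possibly with \emph{dangling edges}, which have only one end. For a vertex set $X$, let $d(X)$ be the number of edges with exactly one end in $X$, dangling edges included. Given real values $x$ on the arbitrarily oriented edges, let $\partial x(X)$ be the net amount leaving $X$. For a set $A$ of dangling edges, $x(A)$ is the net amount \emph{entering} the graph through $A$.

\begin{definition}
Let $q>1$. A \emph{$q$-routing} is an assignment $x$ of values in $[-1,1]$ to the oriented edges such that $\partial x(v)\equiv q\pmod{2q}$ at each terminal and $\partial x(v)\equiv0\pmod{2q}$ at each other vertex.
\end{definition}

If $x$ is a $q$-routing, then so is $-x$. The following translation is standard and is also used in \cite{N26}.

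\begin{lemma}\label{lem:routing}
Let the terminals of $(G,\sigma)$ be the vertices incident with an odd number of positive edges. If $(G,\sigma)$ has a circular $\frac{2q}{q-1}$-flow, then $G$ has a $q$-routing.
\end{lemma}

\begin{proof}
Let $r=\frac{2q}{q-1}$, so that $\frac r2=q(\frac r2-1)$, and let $f$ be a circular $r$-flow. For each edge $e$ there is $g(e)$ with $|g(e)|\leq\frac r2-1$ such that, modulo $r$, we have $f(e)\equiv g(e)+\frac r2$ if $e$ is positive and $f(e)\equiv g(e)$ if $e$ is negative. As $f$ is conserved, $\partial g(v)$ is congruent to $\frac r2$ at terminals and to $0$ elsewhere. Divide $g$ by $\frac r2-1$.
\end{proof}

From now on we write
\[
2q=k+\delta\quad\text{with }\delta>0,\qquad\text{so that}\qquad\frac{2q}{q-1}=2+\frac4{k-2+\delta}.
\]
If $x$ is a $q$-routing and $d(X)\leq k$, then $|\partial x(X)|<2q$. Therefore
\begin{equation}\label{eq:charge}
\partial x(X)=\begin{cases}
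0&\text{if $X$ contains an even number of terminals,}\\
\pm q&\text{if $X$ contains an odd number of terminals.}
\end{cases}
\end{equation}

Call a vertex \emph{full} if its degree is $k$.

\begin{definition}
A \emph{pole} is a graph with exactly $k$ dangling edges and at least one terminal, in which all degrees are at most $k$, all terminals are full, and $d(X)\geq k$ for every set $X$ that contains a full vertex. It is \emph{odd} or \emph{even} according to its number of terminals, and \emph{regular} if all its vertices are full.
\end{definition}

For instance, a single terminal with $k$ dangling edges is a regular odd pole.

Our first operation is \emph{substitution}. Let $v$ be a full vertex of a pole $P$. Let $P'$ be a pole which is odd if $v$ is a terminal and even otherwise. We delete $v$ and identify its $k$ edges with the dangling edges of $P'$, by any bijection.

\begin{lemma}\label{lem:substitution}
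The result of a substitution is a pole of the same parity as $P$. It is regular if $P$ and $P'$ are regular.
\end{lemma}

\begin{proof}
Only the condition on cuts needs a proof. Let $W=V(P')$, so $d(W)=k$, and let $X$ contain a full vertex. If $X\cap W$ contains a full vertex, then
\[
d(X)\geq d(X\cap W)+d(X\cup W)-d(W)\geq k,
\]
because $X\cup W$ corresponds to a set of $P$ containing $v$. Otherwise both $X\setminus W$ and $W\setminus X$ contain full vertices, and
\[
d(X)\geq d(X\setminus W)+d(W\setminus X)-d(W)\geq k.\qedhere
\]
\end{proof}

The second operation is to \emph{close} an odd pole, by attaching all its dangling edges to one new terminal.

\begin{lemma}\label{lem:closing}
Let $G$ be obtained by closing an odd pole $P$. There is a signature $\sigma$ for which the terminals of $G$ are exactly the vertices incident with an odd number of positive edges. Every odd cut of $(G,\sigma)$ has at least $k$ edges. If $P$ is regular, then $G$ is $k$-regular and $k$-edge-connected.
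\end{lemma}

\begin{proof}
The number of terminals of $G$ is even, and by the condition on cuts they all lie in the component of the new terminal. Pair them up, join each pair by a path, and let the positive edges be those lying on an odd number of these paths. Each cut of $G$ has a side $X\subseteq V(P)$. If the cut is odd, then $X$ contains a terminal, so $d(X)\geq k$. If $P$ is regular, then $d(X)\geq k$ for every nonempty $X\subseteq V(P)$.
\end{proof}

\section{Signed graphs of given edge-connectivity}\label{sec:general}

We first define the quantity that takes the place of the distance between twins.

\begin{definition}
Let $P$ be an odd pole with a set $A$ of $s$ \emph{marked} dangling edges. For the given $q$, we say that $P$ has \emph{gap $\gamma$} if $|x(A)|\leq s-\gamma$ for every $q$-routing $x$ of $P$.
\end{definition}

Every marked pole has gap $0$, and a pole with gap greater than $s$ has no $q$-routing. Since routings can be negated, a gap is established by proving $x(A)\leq s-\gamma$ for all $x$. Our goal is a construction, independent of $q$, which turns gap $\gamma$ into gap $\gamma+\delta$.

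Put
\[
m=\Big\lceil\frac k4\Big\rceil,\qquad a=k-2m.
\]
Then $1\leq m\leq\frac k2$ and $1\leq a\leq\frac k2$. Write $m=b_1+b_2+b_3$, with integers $b_1\geq b_2\geq b_3\geq0$ as equal as possible. Thus
\begin{equation}\label{eq:b}
b_i\leq\Big\lceil\frac m3\Big\rceil=\Big\lceil\frac k{12}\Big\rceil\leq\Big\lfloor\frac k4\Big\rfloor.
\end{equation}
Choose nonnegative integers $a_1,a_2,a_3$ with sum $a$ such that $m-b_i+a_i\leq\frac k2$ for each $i$. This is possible because the integers $\lfloor\frac k2\rfloor-m+b_i$ are nonnegative and have sum $3\lfloor\frac k2\rfloor-2m\geq a$.

\begin{definition}\label{def:block}
The \emph{block} $B$ has four terminals $c,u_1,u_2,u_3$ and one further vertex $z$. For each $i\in\{1,2,3\}$ it has
\begin{itemize}
\item $m-b_i$ edges between $c$ and $u_i$;
\item $m-b_i+a_i$ edges between $z$ and $u_i$;
\item $a_i$ edges between the two vertices of $\{u_1,u_2,u_3\}\setminus\{u_i\}$;
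\item $2b_i$ dangling edges at $u_i$, of which $b_i$ are put in a set $I$ and $b_i$ in a set $O$.
\end{itemize}
It also has a set $C$ of $a$ dangling edges at $c$.
\end{definition}

Note that $|I|=|O|=m$. Let $D_i$ be the set of edges joining $\{c,u_i\}$ to the other three vertices of $B$.

\begin{lemma}\label{lem:block}
The block is a regular even pole. Each $D_i$ has exactly $k$ edges, and $m+a-b_i$ of them are incident with $u_i$.
\end{lemma}

\begin{proof}
The number of dangling edges, and the degrees of $c$ and $z$, are all $2m+a=k$. The degree of $u_i$ is $(m-b_i)+(m-b_i+a_i)+(a-a_i)+2b_i=k$. The set $D_i$ has $m+b_i$ edges at $c$ and $m+a-b_i$ edges at $u_i$, so $k$ in all.

Attach the dangling edges to a new vertex $o$. We get a $k$-regular graph on six vertices, in which no two vertices are joined by more than $\frac k2$ edges, and we must show that it is $k$-edge-connected. Cuts with a side of one or two vertices therefore have at least $k$ edges. For any other cut, let $X$ be the side containing $z$, so that $|X|=3$. If $X$ contains $c$ or $o$, then it contains two non-adjacent vertices, so it spans at most $k$ edges. Otherwise $X=\{z,u_1,u_2,u_3\}\setminus\{u_i\}$ for some $i$, and it spans $k-(m-b_i+a_i)+a_i\leq k$ edges. In both cases $d(X)\geq3k-2k=k$.
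\end{proof}

For $k=5$ we have $m=2$, $a=1$ and $(b_1,b_2,b_3)=(1,1,0)$, and we choose $(a_1,a_2,a_3)=(1,0,0)$. The block then has
\begin{equation}\label{eq:B5}
\text{single edges }cu_1,\ cu_2,\ zu_2,\ u_2u_3\quad\text{and double edges }cu_3,\ zu_1,\ zu_3.
\end{equation}
Each of $u_1,u_2$ carries one edge of $I$ and one of $O$, and $c$ carries the only edge of $C$.

The number of marked edges will be $s=m+m'$, where
\[
m'=\begin{cases}
a/2&\text{if $k$ is even,}\\
(a+1)/2&\text{if }k\in\{5,9,13\},\\
m&\text{otherwise.}
\end{cases}
\]
In all cases $\frac a2\leq m'\leq m$, and so $s<k$. For $k\neq5$ we have
\begin{equation}\label{eq:room}
m+a-b_i\geq s\qquad(i=1,2,3),
\end{equation}
that is, $b_i\leq a-m'$. For even $k$ this is \eqref{eq:b}, as $\frac a2=\lfloor\frac k4\rfloor$. For $k=9$ and $k=13$ the triple $(m,a,m')$ is $(3,3,2)$ and $(4,5,3)$, respectively, and $\lceil\frac m3\rceil=a-m'$. In the remaining cases we need $m\leq3(a-m)$, or $10m\leq3k$. This holds for $k=7$ and $k=11$, and it follows from $m\leq\frac{k+3}4$ for $k\geq15$.

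The next lemma contains the main step.

\begin{lemma}\label{lem:loaded}
From an odd pole $P$ with $s$ marked edges one can construct, independently of $q$, an even pole $B[P]$ with dangling edges $I\cup O\cup C$ and with the following property. If $P$ has gap $\gamma$, then every $q$-routing $x$ of $B[P]$ satisfies
\begin{equation}\label{eq:block}
\big(m-x(I)\big)+\max\{0,-x(C)\}\geq\gamma+\delta.
\end{equation}
If $k\neq5$ and $P$ is regular, then $B[P]$ is regular. Moreover, for every $k\geq4$, each $q$-routing of $B$ itself satisfies \eqref{eq:block} with $\gamma=0$.
\end{lemma}

\begin{proof}
A copy of $P$ substituted for a vertex will keep the name of that vertex. A routing of the whole graph restricts to a routing of each copy. Write $\epsilon=m-x(I)$ and $t=-x(C)$. No edge carries more than $1$, so any $\beta$ edges of $I$ together bring in at least $\beta-\epsilon$.

By \eqref{eq:charge}, each of $c,u_1,u_2,u_3$ has net outflow $\pm q$, whereas $z$ and the whole pole have net outflow $0$. So exactly two of the four have outflow $+q$. Let $S$ consist of these two, together with $z$ if $c$ is not one of them. Then
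\[
\partial x(S)=2q=k+\delta,
\]
and, for some $i$, the set $S$ is $\{c,u_i\}$ or its complement in the pole. The edges leaving $S$ are those of $D_i$ and some dangling edges. As $S$ meets equally many edges of $I$ and of $O$, the net amount leaving $S$ through dangling edges is at most $\epsilon+\max\{0,t\}$. Hence \eqref{eq:block} follows whenever at most $k-\gamma$ leaves $S$ through $D_i$. In particular, it holds for $B$ itself with $\gamma=0$.

\medskip
\noindent\emph{The case $k\neq5$.} For $i=1,2,3$, substitute a copy of $P$ for $u_i$ so that all its marked edges belong to $D_i$. This is possible by Lemma~\ref{lem:block} and \eqref{eq:room}. By Lemma~\ref{lem:substitution} the result $B[P]$ is an even pole, and it is regular if $P$ is. In either direction, the marked edges of $u_i$ carry at most $s-\gamma$ across $D_i$, and the other edges of $D_i$ carry at most $k-s$. This proves \eqref{eq:block}.

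\medskip
\noindent\emph{The case $k=5$.} Here $s=3$. In \eqref{eq:B5}, replace one edge $zu_1$ and one edge $zu_3$ by an edge $u_1u_3$. Now $z$ has degree $3$, with neighbors $u_1,u_2,u_3$, and each $D_i$ still has five edges.

The modified block is a pole. Indeed, let $X$ contain a terminal. Moving $z$ to the side containing most of its neighbors does not increase $d(X)$. After this move $z$ is on the same side as $u_1$ or $u_3$, so the cut has the same size as in $B$, which is at least $5$.

We obtain $B[P]$ by substituting copies of $P$ for all four terminals, with the following marked edges.
\begin{itemize}
\item At $c$: the edge $cu_2$ and both edges $cu_3$.
\item At $u_3$: the edge $u_2u_3$ and both edges $cu_3$.
\item At $u_1$: the edges $cu_1$ and $u_1u_3$, and its edge of $O$.
\item At $u_2$: the edges $cu_2$ and $u_2u_3$, and its edge of $I$.
\end{itemize}
The marked edges of $c$ lie in $D_1$ and those of $u_3$ lie in $D_2$, so we conclude as before if $i\in\{1,2\}$. Two possibilities remain.

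If $S=\{z,u_1,u_2\}$, then the seven edges of $D_3\cup O$ include the marked edges of $u_1$, and so take at most $7-\gamma$ out of $S$. The edges of $I$ bring in $2-\epsilon$. Hence $5+\delta\leq5-\gamma+\epsilon$.

If $S=\{c,u_3\}$, then the edge of $I$ at $u_2$ brings in at least $1-\epsilon$. So $cu_2$ and $u_2u_3$ together carry at most $2-\gamma+\epsilon$ into $u_2$. Adding the other three edges of $D_3$ and the edge of $C$, we get $5+\delta\leq5-\gamma+\epsilon+t$.

In both cases \eqref{eq:block} holds.
\end{proof}

It remains to turn the left-hand side of \eqref{eq:block} into a gap.

\begin{lemma}\label{lem:step}
From an odd pole $P$ with $s$ marked edges one can construct, independently of $q$, an odd pole $F(P)$ with $s$ marked edges such that, if $P$ has gap $\gamma$, then $F(P)$ has gap $\gamma+\delta$. If $k\notin\{5,9,13\}$ and $P$ is regular, then so is $F(P)$.
\end{lemma}

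\begin{proof}
Take a non-terminal $w$, whose $k$ edges are divided into sets $I,O,C$ of sizes $m,m,a$, and a terminal $p$. The edges of $I$ dangle, and those of $O$ go to $p$. The edges of $C$ are treated as follows.
\begin{itemize}
\item If $k$ is even, then $m'=\frac a2$ of them go to $p$. The other $m'$ dangle and form a set $I'$.
\item If $k$ is odd, then all of them go to a new non-terminal $y$. This vertex also has $m'$ edges to $p$ and a set $I'$ of $m'$ dangling edges.
\end{itemize}
Finally, give $p$ another $k-s$ dangling edges, and mark $A=I\cup I'$.

This graph is an odd pole. It has $k$ dangling edges, and $w$ and $p$ are full, which is all that is needed for even $k$. For odd $k$, the degree of $y$ is $a+2m'\leq k$, with equality unless $k\in\{5,9,13\}$, and
\[
d(\{w,y\})=k-a+2m'\geq k,\qquad d(\{w,p\})=d(\{y,p\})=k+a.
\]
Let $F(P)$ be obtained by substituting $B[P]$ for $w$, respecting the names $I,O,C$. By Lemma~\ref{lem:substitution} it is an odd pole, and it is regular in the cases stated.

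Let $x$ be a $q$-routing of $F(P)$, and let $t$ be the net amount leaving $B[P]$ through $C$. The amount $t+x(I')$ passes to $p$ along $m'$ edges. This is immediate for even $k$, and for odd $k$ it holds because $\partial x(y)=0$ by \eqref{eq:charge}. Thus $t\leq m'-x(I')$. Since also $0\leq m'-x(I')$, inequality \eqref{eq:block} gives
\[
s-x(A)=\big(m-x(I)\big)+\big(m'-x(I')\big)\geq\gamma+\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_0$ be a single terminal with $k$ dangling edges, $s$ of them marked, and let $P_j=F(P_{j-1})$. Let $(G_j,\sigma_j)$ be obtained by closing $P_j$. The assertions about cuts and regularity follow from Lemmas~\ref{lem:closing} and~\ref{lem:step}.

For every $\delta>0$, the pole $P_j$ has gap $j\delta$. Take $\delta=k/j$. The gap is then $k>s$, so $P_j$, and hence $G_j$, has no $q$-routing. By Lemma~\ref{lem:routing}, $(G_j,\sigma_j)$ has no circular $r$-flow for $r=2+\frac4{k-2+k/j}$, and therefore none for any smaller $r$.
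\end{proof}

\section{Signed planar graphs of girth 5}\label{sec:planar}

For $k=5$ the graphs of the previous section have vertices of degree $3$. We now avoid these by using two unmodified blocks side by side. This produces a positive gap only when $\delta>\frac12$, which is enough here, since circular $3$-flows correspond to $\delta=1$. The final step places the gadgets around an odd wheel with multiple rim edges, an arrangement also used in \cite{HLWZ18}.

A pole is \emph{plane} if it is drawn in a disc without crossings and its dangling edges end on the boundary of the disc.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $k=5$ and $\frac23<\delta\leq1$. The graph we construct does not depend on $\delta$.

The block \eqref{eq:B5} has a plane drawing. Draw the $4$-cycle $u_1cu_2z$, put $u_3$ inside it, and let the dangling edges at $u_1$, $c$ and $u_2$ point outwards. The two dangling edges at $u_1$ may be drawn in either order, as may those at $u_2$, and the drawing may be reflected.

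Take non-terminals $w,w'$ and a terminal $p$. Join $w$ to $w'$ by edges $e_1,e_2$, join $w$ to $p$ by an edge $f_1$, and join $w'$ to $p$ by edges $f_2,f_3$. Add dangling edges $h_1,h_2$ at $w$, a dangling edge $h_3$ at $w'$, and two dangling edges at $p$. All degrees are $5$, and $d(X)\geq6$ when $|X|=2$, so this is a regular odd pole. Draw it as a triangle with the dangling edges pointing outwards, so that, up to reversal, the cyclic orders at $w$ and $w'$ are
\[
(f_1,h_1,h_2,e_1,e_2)\qquad\text{and}\qquad(f_3,h_3,e_1,e_2,f_2).
\]
Substitute copies $B$ and $B'$ of the block for $w$ and $w'$ as follows.
\[
\begin{array}{c|ccccc}
&I\text{ at }u_1&O\text{ at }u_1&I\text{ at }u_2&O\text{ at }u_2&C\\\hline
B&h_1&f_1&h_2&e_1&e_2\\
B'&h_3&f_3&e_2&f_2&e_1
\end{array}
\]
In each row, the two edges at $u_1$ are consecutive in the cyclic order, and so are the two at $u_2$. The result is therefore a plane regular odd pole $Q$ on $11$ vertices. We mark $A=\{h_1,h_2,h_3\}$. The two unmarked dangling edges are consecutive on the boundary.

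\medskip
\noindent{\bf Claim 1.} \emph{The pole $Q$ has gap $2\delta-1$.}

Let $x$ be a $q$-routing of $Q$. Put $\epsilon=2-x(\{h_1,h_2\})$ and $\epsilon'=1-x(\{h_3\})$. Both are nonnegative, and we must show that $\epsilon+\epsilon'\geq2\delta-1$. Let $t_i$ be the amount carried by $e_i$ from $B$ to $B'$. The last assertion of Lemma~\ref{lem:loaded}, applied to $B$ and to $B'$, gives
\begin{align}
\epsilon+\max\{0,t_2\}&\geq\delta,\label{eq:first}\\
\epsilon'+1-t_2+\max\{0,-t_1\}&\geq\delta.\label{eq:second}
\end{align}
The net outflow of $B$ is $0$ by \eqref{eq:charge}, and $f_1$ carries at most $1$, so
\begin{equation}\label{eq:third}
\epsilon\geq1-t_1-t_2.
\end{equation}
If $t_2\leq0$, then $\epsilon\geq\delta$ by \eqref{eq:first}. If $t_1\leq0$, then $\epsilon+\epsilon'\geq\delta$ by \eqref{eq:second} and \eqref{eq:third}. Either conclusion suffices, as $\delta\geq2\delta-1$. If $t_1$ and $t_2$ are both positive, then adding \eqref{eq:first} and \eqref{eq:second} gives $\epsilon+\epsilon'+1\geq2\delta$. This proves the claim.

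\medskip
Next take five terminals $v_i$, $i\in\mathbb Z_5$, with two edges between $v_i$ and $v_{i+1}$ and one dangling edge at each $v_i$. A nonempty proper subset of them is left by at least four edges of the doubled cycle and at least one dangling edge, so this is a regular odd pole. Substitute a copy $Q_i$ of $Q$ for each $v_i$, with the two unmarked edges of $Q_i$ leading to $Q_{i+1}$. Since these two edges are consecutive, this can be done in the plane. Let $(G,\sigma)$ be obtained by closing the resulting pole. It is planar and has $5\cdot11+1=56$ vertices. By Lemmas~\ref{lem:substitution} and~\ref{lem:closing} it is $5$-regular and $5$-edge-connected.

\medskip
\noindent{\bf Claim 2.} \emph{The graph $G$ has no $q$-routing.}

Suppose that $x$ is one. By \eqref{eq:charge}, each $Q_i$ has net outflow $\pm q$. As $5$ is odd, two consecutive copies $Q_i,Q_{i+1}$ have the same outflow, and after negating $x$ if necessary it is $+q$. The edges leaving their union are the three marked edges of $Q_i$ and three edges at $Q_{i+1}$. By Claim~1,
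\[
5+\delta=2q\leq\big(3-(2\delta-1)\big)+3=7-2\delta,
\]
which contradicts $\delta>\frac23$.

\medskip
As $\delta$ ranges over $(\frac23,1]$, the value $r=2+\frac4{3+\delta}$ ranges over $[3,\frac{34}{11})$. Lemma~\ref{lem:routing} now gives $\Phi_c(G,\sigma)\geq\frac{34}{11}$. Cycles of the dual correspond to minimal cuts of $G$, so the dual has girth $5$, and Theorem~\ref{thm:duality} completes the proof.
\end{proof}

\section{Discussion and Questions}

Together, Theorems~\ref{thm:upper}, \ref{thm:main} and~\ref{thm:planar} give exact thresholds for the values of $r$ studied in \cite{LNWZ24}. For every integer $\ell\geq3$, except possibly $5$ and $7$, the least edge-connectivity that guarantees a circular $\frac{2\ell}{\ell-1}$-flow in a signed graph is $2\ell$. In particular, the threshold for circular $3$-flows is $6$.

For $k\geq3$, four cases of Problem~\ref{prob:main} are left open.

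\begin{Question}
For $k\in\{3,5,9,13\}$, are there $k$-edge-connected signed graphs whose circular flow index is arbitrarily close to $\frac{2k}{k-2}$?
\end{Question}

For $k=5$ the supremum lies between $\frac{34}{11}$ and $\frac{10}3$. For $k=9$ and $k=13$, the only defect of our construction is that the vertex $y$ in Lemma~\ref{lem:step} has degree $k-2$.

The result of \cite{KNNW} gives the extremal value for each number of vertices, and the distance to the limit is of order $1/n$. Our step uses at least three copies of the previous stage, so Theorem~\ref{thm:main} only bounds this distance by $O(1/\log n)$.

\begin{Question}
For fixed $k$ not divisible by $4$, can $k$-edge-connected signed graphs on $n$ vertices have circular flow index $\frac{2k}{k-2}-O(1/n)$?
\end{Question}

Finally, in an ordinary graph, where all edges are positive, the terminals are exactly the vertices of odd degree. Our block always has a terminal and a non-terminal of the same degree, so it cannot occur there.

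\begin{Question}
For odd $k\geq7$, is the circular flow index of $k$-edge-connected ordinary graphs bounded away from $\frac{2k}{k-2}$?
\end{Question}

\end{document}
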